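\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Halt}{\mathcal{H}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Undecidability of the spectral gap for right-angled Artin groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm decides whether an element of the integral group ring of $\F_2\times\F_2$ is invertible in the regular representation, even when its support is confined to one fixed finite set.
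The same holds for every right-angled Artin group whose graph has an induced path or cycle on four vertices, and for matrices of polynomials in the corresponding $\varepsilon$-free semicircular variables.
It follows that Lehner's formula for norms of free operators has no semialgebraic counterpart for these groups.
\end{abstract}

\maketitle

\section{Introduction.}

The norm of a finitely supported convolution operator can be determined exactly on free abelian groups, by the Fourier transform, and on free groups, by linearization and a formula of Lehner \cite{Le}.
In both cases, whether such an operator is invertible is a first-order question about the real numbers, and so it is decidable.
Algorithmic questions of this kind for general groups were studied by Fritz, Netzer and Thom \cite{FNT}.
Right-angled Artin groups lie between the two classical cases.
Their operator norms can be computed to any precision, and they arise as limits of norms of random matrices, as do those of their semicircular analogues \cite{MT,CGH}.
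It is natural to ask whether they too can be determined exactly.

Several neighbouring problems are known to be undecidable.
Cubitt, P\'erez-Garc\'ia and Wolf \cite{CPW} proved this for the spectral gap of interacting quantum spin systems.
Grabowski \cite{Gr} proved it for injectivity of convolution operators on a product of lamplighter groups.
Mehta, Slofstra and Zhao \cite{MSZ} proved it for positivity in tensor products of free algebras, where positivity is required in every representation.
These results do not apply to the regular representation of $\F_2\times\F_2$, which is a single explicit representation of a torsion-free group.

In this note we show that invertibility in that representation is undecidable, and likewise for every right-angled Artin group with an induced path or cycle on four vertices.
In other words, the spectral gap problem is undecidable already for one particle moving on a product of two trees under a periodic Hamiltonian.
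The range of the Hamiltonian is fixed, and only finitely many rational coefficients vary.
To our knowledge, undecidability was not known for any right-angled Artin group, even without a bound on the support.

The proof borrows three ideas.
We record a computation in partially commuting words, as did Aalbersberg and Hoogeboom \cite{AH} and Lohrey and Steinberg \cite{LS}; a related simulation by walks on a product of free groups is due to Garrabrant and Pak \cite{GP}.
We use Conway's arithmetic encoding of counter machines \cite{Co}.
Finally, we arrange that a spectral radius equals an $\ell^2$-norm, as it does for $R$-diagonal operators by a theorem of Haagerup and Larsen \cite{HL}.
The work lies in placing that norm exactly at a known threshold, and in carrying the input in the coefficients.

Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:model} introduces our operators and states the main theorem.
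Section~\ref{sec:formula} gives a criterion for their invertibility and uses it to simulate the halting problem.
Section~\ref{sec:further} treats semicircular variables and draws consequences for the computation of norms.

\section{Preliminaries.}
\label{sec:prelim}

Throughout, $\N=\{1,2,\dots\}$.
Let $\I$ be a finite set and let $\varepsilon$ be the adjacency matrix of a simple graph on $\I$.
The associated right-angled Artin group is
\[G=\langle \I \mid ij=ji \text{ whenever } \varepsilon_{ij}=1\rangle .\]
We write $G^+$ for the submonoid generated by $\I$, and $|g|$ for the word length, which is additive on $G^+$.

\begin{defn}
A \emph{four-chain} for $\varepsilon$ consists of distinct $a,b,c,d\in\I$ with
\[\varepsilon_{ab}=\varepsilon_{bc}=\varepsilon_{cd}=1,\qquad \varepsilon_{ac}=\varepsilon_{bd}=0.\]
\end{defn}

A four-chain is an induced path if $\varepsilon_{ad}=0$, and an induced cycle if $\varepsilon_{ad}=1$.
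In the second case it generates $\F_2\times\F_2$.
In either case, deleting all other letters defines homomorphisms from $G$ onto the free groups $\F(a,c)$ and $\F(b,d)$.

We regard $x=\sum_g x_g g\in\ell^1(G)$ as a left convolution operator on $\ell^2(G)$, with operator norm $\norm{x}$.
Unless we say otherwise, \emph{invertible} means invertible as an operator on $\ell^2(G)$.
For $\eta>0$ and $p=1,2$ put
\[\norm{x}_{p,\eta}=\Big(\sum_g e^{p\eta|g|}|x_g|^p\Big)^{1/p}.\]
The norm $\norm{\cdot}_{1,\eta}$ is submultiplicative and dominates $\norm{\cdot}_{2,\eta}$.

Right-angled Artin groups have the rapid decay property \cite{CR,CHR}: there are constants $C$ and $s$ such that
$\norm{x}^2\le C\sum_g(1+|g|)^{s}|x_g|^2$ for all $x$.
In particular, for each $\eta>0$ there is $C_\eta$ with
\begin{equation}\label{eq:rd}
\norm{x}\le C_\eta\norm{x}_{2,\eta}.
\end{equation}

Rapid decay also shows that $\norm{x}$ is computable to any precision for $x\in\Q[G]$, because $\norm{x}^{2n}$ and $\norm{(x^*x)^n}_2$ differ by a factor bounded by an explicit polynomial in $n$.
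The canonical trace is faithful, so $h\in\R[G]$ is invertible if and only if $h^*h$ is.
Hence
\begin{equation}\label{eq:norm}
h\text{ is invertible}\iff \norm{t-h^*h}<t,\qquad\text{where } t=\norm{h}_1^2 .
\end{equation}
The invertible elements of $\Z[G]$ therefore form a recursively enumerable set.

\section{Description of the operators.}
\label{sec:model}

\subsection{From kernels to group ring elements.}
\label{ss:model}

From now on we fix a four-chain $a,b,c,d$.
Our operators are built from two functions on $\N^2$, which we also view as infinite matrices.
We write $E_{(m,n)}$ for the indicator function of the point $(m,n)$.

\begin{defn}
A \emph{geometric kernel} is a function $X:\N^2\to\R$ with $\norm{X}_1=\sum|X(m,n)|<1$, presented as a finite sum of terms
\[\omega\sum_{\ell\ge0}\rho^\ell E_{(m+\ell m',\,n+\ell n')}.\]
Here $m,n\ge1$ and $m',n'\ge0$ are integers, $\rho\in\Q\cap[0,1)$ and $\omega\in\R$; the choice $\rho=0$ gives a single point.
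The \emph{shape} of $X$ is the list of the tuples $(m,n,m',n',\rho)$.
We call $X$ \emph{rational} if all the coefficients $\omega$ are rational.
\end{defn}

To a geometric kernel we associate
\[g_X=\sum_{m,n}X(m,n)\,b^mc^{n+1}\in\ell^1(G).\]
Since $b$ and $c$ commute, $g_X=P_XQ_X^{-1}$ for polynomials $P_X,Q_X$ in $b$ and $c$.
We take $Q_X=\prod(1-\rho\, b^{m'}c^{n'})$, which depends only on the shape and is invertible in $\ell^1(G)$.
Then $P_X$ depends linearly on the coefficients $\omega$.

Given geometric kernels $X,Y$ and a number $\kappa>0$, set
\[u=adc,\qquad R=Q_X-adP_X,\qquad L=Q_Ya^{-1}-P_Yd,\]
and define
\begin{equation}\label{eq:h}
h(X,Y,\kappa)=Lu^{-1}R-\kappa\big(LbQ_X-Q_Ya^{-1}bR\big)\in\R[G].
\end{equation}
The support of this element lies in a finite set determined by the two shapes.
Its coefficients are rational if $X$, $Y$ and $\kappa$ are.
We will use these elements to prove the following.

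\begin{thm}\label{thm:main}
Suppose that $\varepsilon$ has a four-chain.
There is a finite set $S\subset G$ such that no algorithm decides whether a given $h\in\Z[G]$ supported in $S$ is invertible on $\ell^2(G)$.
More precisely, this problem is many-one equivalent to the halting problem.
In particular this holds for $G=\F_2\times\F_2$.
\end{thm}

The proof is given in Section~\ref{sec:formula}.
It rests on the number
\begin{equation}\label{eq:Lambda}
\Lambda(X,Y)=\frac{\norm{X}_2^2}{1-\norm{X}_2^2}+\frac{\norm{Y}_2^2}{1-\norm{Y}_2^2}-2\sum_{k\ge1}(YX^{\mathsf T})^k(1,1),
\end{equation}
where $\norm{X}_2^2=\sum X(m,n)^2$ and the products are matrix products.
Theorem~\ref{thm:criterion} will show that $h(X,Y,\kappa)$ is invertible when $\kappa^2\Lambda<1$, and is not invertible when $\kappa^2\Lambda=1$.

\subsection{An example.}

Fix an integer $r\ge2$.
Let $f(1)=r$, let $f(n)=n/2$ for even $n$, and let $f(n)=3n+1$ for odd $n\ge3$.
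With $p_n=\frac49(\frac35)^n$, put
\[X=\sum_{n\ge1}p_nE_{(n,n)},\qquad Y=\sum_{n\ge1}p_nE_{(n,f(n))}.\]
These are rational geometric kernels with $\norm{X}_1=\norm{Y}_1=2/3$ and $\norm{X}_2^2=\norm{Y}_2^2=1/9$.
The entry $(YX^{\mathsf T})^k(1,1)$ is positive if $f^k(1)=1$, and is zero otherwise.
Thus $\Lambda\le1/4$, with strict inequality exactly when $1$ is periodic under $f$.
So $h(X,Y,2)$ is invertible if and only if the Collatz iteration started at $r$ reaches $1$.

Here the input $r$ occurs as an exponent, and the support grows with it.
To keep the support fixed we will read the input from a coefficient instead.

\section{The formula.}
\label{sec:formula}

\subsection{A criterion for invertibility.}

For $k\ge1$, $\vec m=(m_0,\dots,m_k)\in\N^{k+1}$ and $\vec n=(n_1,\dots,n_k)\in\N^k$, define
\begin{equation}\label{eq:word}
[\vec m;\vec n]=b^{m_0}\prod_{i=1}^k\big(ad\,b^{m_i}c^{n_i+1}\big)
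=\Big(\prod_{i=1}^k a\,b^{m_{i-1}}c^{n_i+1}d\Big)b^{m_k}.
\end{equation}
The two expressions agree because $ab=ba$, $bc=cb$ and $cd=dc$.
The first places $n_i$ next to $m_i$, while the second places it next to $m_{i-1}$.
The images of this element in $\F(a,c)$ and $\F(b,d)$ are
\[ac^{n_1+1}\cdots ac^{n_k+1}\qquad\text{and}\qquad b^{m_0}db^{m_1}\cdots db^{m_k}.\]
Hence different data $(k,\vec m,\vec n)$ give different elements of $G^+$.

Moreover, the elements $u[\vec m;\vec n]$ freely generate a submonoid of $G^+$.
Indeed, consider the image in $\F(a,c)$ of a product of them.
The exponent of $c$ equals $1$ exactly at the occurrences of $u$, so this image determines the number of factors, and $k$ and $\vec n$ for each factor.
The image in $\F(b,d)$ then determines each $\vec m$.

Given geometric kernels $X$ and $Y$, put
\begin{equation}\label{eq:y}
x_1=ad\,g_X,\qquad x_2=a\,g_Yd,\qquad y=b(1-x_1)^{-1}-(1-x_2)^{-1}b.
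\end{equation}
The inverses exist in $\ell^1(G)$, since $\norm{x_1}_1<1$ and $\norm{x_2}_1<1$.

\begin{thm}\label{thm:formula}
The element $y$ is supported on the words $[\vec m;\vec n]$, and $\norm{y}_2^2=\Lambda(X,Y)$.
\end{thm}

\begin{proof}
The terms of order zero in the two Neumann series cancel.
So $y=y_1-y_2$, where $y_1=\sum_{k\ge1}bx_1^k$ and $y_2=\sum_{k\ge1}x_2^kb$.
By the two expressions in \eqref{eq:word}, both are supported on the words $[\vec m;\vec n]$, with respective coefficients
\[\mathbf 1_{m_0=1}\prod_{i=1}^kX(m_i,n_i)\qquad\text{and}\qquad \mathbf 1_{m_k=1}\prod_{i=1}^kY(m_{i-1},n_i).\]
These words are distinct.
Therefore $\norm{y_1}_2^2=\sum_{k\ge1}\norm{X}_2^{2k}$ and $\norm{y_2}_2^2=\sum_{k\ge1}\norm{Y}_2^{2k}$, while
\[\langle y_1,y_2\rangle=\sum_{k\ge1}\ \sum_{\substack{\vec m\\ m_0=m_k=1}}\ \prod_{i=1}^k\sum_{n}Y(m_{i-1},n)X(m_i,n)=\sum_{k\ge1}(YX^{\mathsf T})^k(1,1).\qedhere\]
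\end{proof}

\begin{thm}\label{thm:criterion}
Let $X,Y$ be geometric kernels and let $\kappa>0$.
\begin{enumerate}
\item If $\kappa^2\Lambda(X,Y)<1$, then $h(X,Y,\kappa)$ is invertible.
\item If $\kappa^2\Lambda(X,Y)=1$, then $h(X,Y,\kappa)$ is not invertible.
\end{enumerate}
\end{thm}

\begin{proof}
We have $R=(1-x_1)Q_X$ and $L=Q_Ya^{-1}(1-x_2)$.
Both are invertible, and
\[LyR=LbQ_X-Q_Ya^{-1}bR.\]
Setting $w=\kappa uy$, we obtain
\[h(X,Y,\kappa)=Lu^{-1}(1-w)R.\]
So it suffices to study $1-w$.

By Theorem~\ref{thm:formula}, $\norm{w}_2^2=\kappa^2\Lambda(X,Y)$, and $w$ is supported on the free generators of a submonoid of $G^+$.
The powers $1,w,w^2,\dots$ therefore have disjoint supports.
As the length is additive on $G^+$, we also have
\begin{equation}\label{eq:powers}
\norm{w^j}_2=\norm{w}_2^j,\qquad \norm{w^j}_{2,\eta}=\norm{w}_{2,\eta}^j .
\end{equation}

Suppose that $\norm{w}_2<1$.
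The kernels are geometric, so $\norm{x_i}_{1,\eta}$ is finite for small $\eta$.
It tends to $\norm{x_i}_1<1$ as $\eta\to0$, by dominated convergence.
Hence $\norm{w}_{2,\eta}\le\norm{w}_{1,\eta}<\infty$ for small $\eta$.
By dominated convergence again, we may choose $\eta>0$ with $\norm{w}_{2,\eta}<1$.
Now \eqref{eq:rd} and \eqref{eq:powers} show that $\sum_jw^j$ converges in operator norm, so $1-w$ is invertible.

Suppose instead that $\norm{w}_2=1$.
Then the powers of $w$ are orthonormal in $\ell^2(G)$.
The vector $1+w+\dots+w^{N-1}$ has norm $\sqrt N$, and $1-w$ sends it to $1-w^N$, which has norm $\sqrt2$.
So $1-w$ is not bounded below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Halt\subset\N$ be the halting set.
Given $r\in\N$, compute the kernels $X_r,Y_r$ of Proposition~\ref{prop:machine} below, and clear denominators in $h(X_r,Y_r,10)$.
The shapes do not depend on $r$, so all these elements are supported in one finite set $S$.
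By Theorem~\ref{thm:criterion}, the $r$-th element is invertible if and only if $r\in\Halt$.
The reverse reduction holds because the invertible elements are recursively enumerable, as we saw in Section~\ref{sec:prelim}.
\end{proof}

\subsection{A counter machine.}

\begin{prop}\label{prop:machine}
There is an algorithm which, given $r\in\N$, produces rational geometric kernels $X_r,Y_r$, of shapes independent of $r$, such that $\Lambda(X_r,Y_r)\le 1/100$, with strict inequality if and only if $r\in\Halt$.
\end{prop}

\begin{proof}
Choose a computable map $e:\N\to\N$ with image $\Halt$ which takes each of its values infinitely often.
Put
\[\pi_k(\theta)=\prod_{\substack{1\le j\le k\\ j\ne e(k)}}(\theta-2^{-j})^2 .\]
These polynomials are non-negative on $\R$, and
\begin{equation}\label{eq:pi}
\text{for }k\ge r,\qquad \pi_k(2^{-r})>0\iff e(k)=r.
\end{equation}
Series in such polynomials are the classical means of prescribing the values of an entire function.
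We will make one of them appear in the last term of \eqref{eq:Lambda}.

\smallskip
\emph{A list of instructions.}
Let $\theta\in[0,1]$.
Consider a register $(v_0,v_1,v_2)$, initially equal to $(1,0,0)$, and the linear operations
\[\textsf{reset}:v_1\leftarrow v_0,\qquad \textsf{copy}:v_2\leftarrow v_1,\qquad
\textsf{halve}:v_2\leftarrow v_2/2,\qquad \textsf{combine}:v_1\leftarrow\theta v_1-v_2 .\]
Two further instructions, \textsf{report} and \textsf{wait}, act as the identity.
One \textsf{copy}, followed by $j$ uses of \textsf{halve} and one \textsf{combine}, multiplies $v_1$ by $\theta-2^{-j}$.

Let the $k$-th block consist of \textsf{reset}, then this sequence twice for each $j\le k$ other than $e(k)$, and finally \textsf{report}.
Concatenating the blocks for $k=1,2,\dots$ gives a computable infinite list of instructions which does not depend on $\theta$.
At its $k$-th \textsf{report} we have $v_1=\pi_k(\theta)$.

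\smallskip
\emph{Its arithmetic encoding.}
A counter machine has finitely many states and counters.
At each step it either increments a counter, or tests a counter and decrements it if it is non-zero; it then changes state according to the outcome.
Such machines compute all computable functions \cite{Mi}.
So there is a deterministic, never halting machine with states labelled by instructions, whose run from empty counters spells out our list once the label \textsf{wait} is deleted.
It simply computes each entry of the list in states labelled \textsf{wait}, and then passes through a state labelled by that entry.

Following \cite{Co}, assign distinct primes to the states and counters, and let $M$ be their product.
Encode a configuration as the prime of its state times the primes of the counters raised to their values.
One step multiplies the code $\nu$ by a positive rational number which depends only on which of these primes divide $\nu$.
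This rule defines an integer $f(\nu)$, and a label for $\nu$, whenever exactly one state prime divides $\nu$.
For all other $\nu\in\N$ put $f(\nu)=\nu$ and use the label \textsf{wait}.
Both $f(\nu)/\nu$ and the label then depend only on $\nu$ modulo $M$.

Let $\nu_0$ encode the initial configuration and let $\nu_t=f^t(\nu_0)$.
Let $t_k$ be the time of the $k$-th \textsf{report}.
Write $A_\nu=(A_\nu(i,j))_{0\le i,j\le2}$ for the matrix, acting on column vectors, of the label of $\nu$.

\smallskip
\emph{The kernels.}
Define $K:\N^2\to\R$ by
\begin{align*}
K(1,3\nu_0)&=1,\\
K(3\nu+i,\,3f(\nu)+j)&=A_\nu(j,i) &&(\nu\in\N,\ 0\le i,j\le 2),\\
K(3\nu+1,\,1)&=1 &&(\nu\text{ labelled }\textsf{report}),
\end{align*}
with all other entries zero.
The entries of $K$ have absolute value at most $1$, each row has $\ell^1$-norm at most $2$, and the column indexed by $2$ vanishes.

Let $\delta=1/100$ and $p(n)=\delta^{\lfloor n/3\rfloor+1}$, so that $\sum_np(n)<1/33$ and $\sum_np(n)^2<1/3333$.
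For real numbers $\xi_1,\dots,\xi_4$ with $\sum|\xi_j|\le1/4$, put
\begin{equation}\label{eq:XY}
X=\sum_{n\ne2}p(n)E_{(n,n)}+\sum_{j=1}^4\xi_jE_{(j,2)},\qquad Y(m,n)=p(m)K(m,n).
\end{equation}
Then $\norm{X}_1<1$, $\norm{Y}_1<1$ and $\norm{Y}_2^2<2/3333$.
On each residue class modulo $M$, the map $f$ is affine and increasing and the matrix $A_\nu$ is constant.
Hence $X$ and $Y$ are geometric kernels, with shapes independent of $\theta$ and $\xi$.
For the same reason, summing finitely many geometric series expresses $\norm{Y}_2^2$ as a polynomial in $\theta$ with rational coefficients.

Since the column of $Y$ indexed by $2$ vanishes, the matrix $Z=YX^{\mathsf T}$ does not depend on $\xi$:
\[Z(m,n)=p(m)K(m,n)p(n).\]
Its rows have $\ell^1$-norm at most $2\delta^2$.
Weight a path in $\N$ by the product of the entries of $Z$ along it.
The absolute values of the weights of all non-empty loops based at $1$ have sum at most $\sum_{k\ge1}(2\delta^2)^k=1/4999$.
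Let $F(\theta)$ be the total weight of those loops which visit $1$ only at their ends.
Cutting each loop at its visits to $1$ gives
\begin{equation}\label{eq:loops}
\sum_{k\ge1}Z^k(1,1)=\frac{F(\theta)}{1-F(\theta)}\le\frac1{4999}.
\end{equation}

A loop with non-zero weight contributing to $F(\theta)$ has the form
\[1\to3\nu_0\to3\nu_1+i_1\to\dots\to3\nu_{t-1}+i_{t-1}\to3\nu_t+1\to1,\]
where $t=t_k$ for some $k$.
The product of the factors $p(\cdot)$ along this loop does not depend on $i_1,\dots,i_{t-1}$.
It equals
\[\gamma_k=\delta^{2}\prod_{s=0}^{t_k}\delta^{2(\nu_s+1)},\]
a positive rational number computable from $k$.
Summing the remaining factors over $i_1,\dots,i_{t-1}$ gives the $(1,0)$ entry of $A_{\nu_{t-1}}\cdots A_{\nu_0}$.
This is the value of $v_1$ at the $k$-th \textsf{report}.
Therefore
\begin{equation}\label{eq:F}
F(\theta)=\sum_{k\ge1}\gamma_k\pi_k(\theta).
\end{equation}

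\smallskip
\emph{The choice of parameters.}
Given $r$, take $\theta=2^{-r}$ and compute the rational number $F_0=\sum_{k<r}\gamma_k\pi_k(\theta)$.
By \eqref{eq:pi} and \eqref{eq:F}, we have $F(\theta)\ge F_0\ge0$.
Moreover $F(\theta)>F_0$ if and only if $e(k)=r$ for some $k\ge r$, that is, if and only if $r\in\Halt$.

Next compute the rational number
\[\sigma=\frac1{100}-\frac{\norm{Y}_2^2}{1-\norm{Y}_2^2}+\frac{2F_0}{1-F_0}.\]
Each of the last two fractions lies in $[0,1/1000)$, so $0.008<\sigma/(1+\sigma)<0.011$.
Thus $\sigma/(1+\sigma)-\sum_{n\ne2}p(n)^2$ is a positive rational number smaller than $0.011$.
By Lagrange's four-square theorem it can be written as $\xi_1^2+\dots+\xi_4^2$ with $\xi_j\in\Q$, and we find such $\xi_j$ by search.
They satisfy $\sum|\xi_j|\le2\sqrt{0.011}<1/4$.

Let $X_r,Y_r$ be the kernels \eqref{eq:XY} for these values of $\theta$ and $\xi$.
Then $\norm{X_r}_2^2=\sigma/(1+\sigma)$, and \eqref{eq:Lambda} and \eqref{eq:loops} give
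\[\Lambda(X_r,Y_r)=\frac1{100}-2\left(\frac{F(\theta)}{1-F(\theta)}-\frac{F_0}{1-F_0}\right).\]
Since $t\mapsto t/(1-t)$ is strictly increasing on $[0,1)$, the proposition follows.
\end{proof}

\section{Further considerations.}
\label{sec:further}

\subsection{The semicircular case.}

For $g\in G^+$ let $l_g$ be the isometry of $\ell^2(G^+)$ given by left multiplication by $g$.
Let $\Omega$ be the basis vector of the identity.
The operators $s_i=l_i+l_i^*$, for $i\in\I$, form a standard $\varepsilon$-free semicircular family with respect to $\Omega$, in the sense of M\l{}otkowski \cite{Ml}.
For $i\ne j$ we have $l_i^*l_j=\varepsilon_{ij}\,l_jl_i^*$.

\begin{thm}\label{thm:semi}
Suppose that $\varepsilon$ has a four-chain.
There is $D\in\N$ such that no algorithm decides whether a given $3\times3$ matrix of non-commutative polynomials in $s_a,s_b,s_c,s_d$, with integer coefficients and degree at most $D$, is invertible.
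\end{thm}

\begin{proof}
We replace powers of generators by the Chebyshev polynomials $U_n$, normalized so that $U_n(s_i)=\sum_{j=0}^nl_i^j(l_i^*)^{n-j}$.
Call an expression $g=i_1^{n_1}\cdots i_k^{n_k}$ with positive exponents \emph{reduced} if any two syllables with the same letter are separated by a syllable whose letter does not commute with it.
Every $g\in G^+$ has such an expression, unique up to exchanging adjacent commuting syllables.
Put
\[W(g)=U_{n_1}(s_{i_1})\cdots U_{n_k}(s_{i_k}),\]
and extend $W$ linearly.
We first prove the analogue of \eqref{eq:rd}, by the usual argument for Haagerup inequalities on Fock spaces (compare \cite{Bo}).

Expand $W(g)$ into monomials in the $l_i$ and $l_i^*$.
Suppose that a monomial has some $l_i^*$ to the left of some $l_j$ with $\varepsilon_{ij}=0$, and choose such a pair as close together as possible.
Then $i\ne j$, since otherwise a separating syllable would supply a closer pair.
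By minimality, all factors between the two can be commuted out of the way, so the monomial is zero.

In each remaining monomial, the unstarred occurrences of any letter precede its starred occurrences.
The monomial equals $l_{g'}l_{g''}^*$, where $g$ is $g'$ followed by the reverse of $g''$.
It is determined by $g$ and the \emph{content} of $g'$, meaning the number of occurrences of each letter.
In particular, $W(g)\Omega$ is the basis vector of $g$.

A left divisor of an element of $G^+$ consists of initial occurrences of each letter, so it too is determined by its content.
Hence distinct elements with the same content give isometries with orthogonal ranges.
Now let $x$ be supported on words of length $n$, and group the terms of $W(x)$ by the contents of $g'$ and $g''$.
There are at most $(n+1)^{2|\I|}$ groups.
The norm of each group is that of its matrix of coefficients, which is at most $\norm{x}_2$.
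Summing over $n$ with the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:rd2}
\norm{W(x)}\le C'_\eta\norm{x}_{2,\eta}.
\end{equation}

We have $W(gg')=W(g)W(g')$ whenever the concatenation of reduced expressions for $g$ and $g'$ is reduced.
This applies to all products formed in $x_1^k$, $x_2^k$, $y$ and $w^j$.
Indeed, in each of them the syllables in $a$ and $c$ alternate, and so do those in $b$ and $d$.
By \eqref{eq:rd2}, the operators $1-W(x_i)$ are invertible, and
\[W(y)=s_b(1-W(x_1))^{-1}-(1-W(x_2))^{-1}s_b,\qquad W(w)=\kappa s_as_ds_cW(y),\qquad W(w)^j=W(w^j).\]
The last two paragraphs of the proof of Theorem~\ref{thm:criterion} now apply, with \eqref{eq:rd2} in place of \eqref{eq:rd}.
Thus $1-W(w)$ is invertible if $\kappa^2\Lambda<1$, and is not invertible if $\kappa^2\Lambda=1$.

It remains to remove the inverses.
For $s\in[-2,2]$, the matrix $T(s)=\left(\begin{smallmatrix}s&-1\\1&0\end{smallmatrix}\right)$ has eigenvalues of modulus $1$, and $U_n(s)$ is the upper left entry of $T(s)^n$.
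So $\sum_\ell\rho^\ell U_{m+\ell m'}(s)U_{n+1+\ell n'}(t)$ is an entry of
\[\big(T(s)^m\otimes T(t)^{n+1}\big)\big(1-\rho\,T(s)^{m'}\otimes T(t)^{n'}\big)^{-1}.\]
By Cramer's rule, $W(g_X)=P_1Q_1^{-1}$ and $W(g_Y)=P_2Q_2^{-1}$, where $P_i,Q_i$ are polynomials in the commuting operators $s_b,s_c$ and the $Q_i$ are invertible.
Their degrees are bounded in terms of the shapes.
For rational kernels their coefficients are computable rational numbers.

The polynomial $R_1=Q_1-s_as_dP_1=(1-W(x_1))Q_1$ is invertible.
So is $R_2=Q_2-s_ds_aP_2$, because $1-AB$ is invertible exactly when $1-BA$ is.
The identity $(1-AB)^{-1}=1+A(1-BA)^{-1}B$, with $A=s_aW(g_Y)$ and $B=s_d$, gives
\[W(y)=s_bQ_1R_1^{-1}-s_b-s_aP_2R_2^{-1}s_ds_b .\]
With $v=\kappa s_as_ds_c$, it follows that $1-W(w)$ is the Schur complement of $R_1\oplus R_2$ in
\[\begin{pmatrix}1+vs_b& vs_bQ_1&-vs_aP_2\\ 1&R_1&0\\ s_ds_b&0&R_2\end{pmatrix}.\]
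For $\kappa=10$ and the kernels of Proposition~\ref{prop:machine}, this matrix is therefore invertible if and only if $r\in\Halt$.
Clearing denominators completes the proof.
\end{proof}

Independent GUE matrices acting on prescribed sets of tensor factors converge to $\varepsilon$-free semicircular variables \cite{CC}, and the convergence is strong \cite{CGH}.
By Theorem~\ref{thm:semi}, it is therefore undecidable whether the least singular value of a matrix of polynomials in such a model tends to zero.

\subsection{Consequences for the computation of norms.}

Let $S$ be the finite set determined by \eqref{eq:h} and the shapes of \eqref{eq:XY}, and let $S'=S^{-1}S$.
Lehner's formula describes a norm as a semialgebraic function of the coefficients.
We can now rule out any formula of that kind.

\begin{cor}\label{cor:norm}
Suppose that $\varepsilon$ has a four-chain.
\begin{enumerate}
\item No algorithm decides whether $\norm{x}<t$, given $t\in\N$ and a self-adjoint $x\in\Z[G]$ supported in $S'$.
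\item No computable function of $h$ bounds $\norm{h^{-1}}$ for all invertible $h\in\Z[G]$ supported in $S$.
\item The operator norm is not a semialgebraic function on the self-adjoint elements of $\R[G]$ supported in $S'$, even if arbitrary real constants are allowed.
\end{enumerate}
\end{cor}

\begin{proof}
The first claim follows from \eqref{eq:norm} and Theorem~\ref{thm:main}.

For the second, take $t=\norm{h}_1^2$.
The number $t-\norm{t-h^*h}$ is computable to any precision.
It equals $\norm{h^{-1}}^{-2}$ if $h$ is invertible, and is zero otherwise.
A computable bound would let us distinguish these cases.

If the third claim failed, then by \eqref{eq:norm} the invertible elements would form a semialgebraic subset of $\R^S$.
Take the kernels \eqref{eq:XY} with $\xi=0$ and $\theta\in[0,1]$.
The coefficients of $h(X,Y,\kappa)$ are polynomials in $\theta$ and $\kappa$.
We have $\Lambda(X,Y)>0$, since the coefficient of $[(1,3);(3)]$ in $y$ is $p(3)$.
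By Theorem~\ref{thm:criterion}, $\Lambda(X,Y)^{-1/2}$ is the least $\kappa>0$ for which $h(X,Y,\kappa)$ is not invertible.
So $\Lambda(X,Y)$ would be a semialgebraic function of $\theta$, and by \eqref{eq:Lambda} and \eqref{eq:loops} so would $F$.

However, $t_k\ge k^2/2$, so $\gamma_k\le\delta^{k^2}$ and the series \eqref{eq:F} defines an entire function.
A polynomial equation satisfied by $F$ on an interval would then hold everywhere, and would force $F$ to have polynomial growth.
This is impossible, since $F(\theta)\ge\gamma_k(\theta-1)^{2k-2}$ for all $k$ and all $\theta\ge2$.
\end{proof}

The conclusions also pass to larger groups.

\begin{cor}
The conclusions of Corollary~\ref{cor:norm}, and the undecidability of invertibility for a fixed finite support, hold in every group containing a right-angled Artin group with a four-chain.
Examples are $\mathrm{SL}_n(\Z)$ for $n\ge4$ and the one-relator group $\langle x,t\mid[x,txt^{-1}]=1\rangle$.
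\end{cor}

\begin{proof}
The regular representation of a group restricts to a multiple of the regular representation of any subgroup, so norms and invertibility are unchanged.
The group $\mathrm{SL}_4(\Z)$ contains $\F_2\times\F_2$ as block diagonal matrices.
The one-relator group is the semidirect product of the right-angled Artin group of the bi-infinite path with $\Z$, acting by translation.
\end{proof}

Our argument does not cover graphs with no induced path or cycle on four vertices.
These include the free and free abelian cases, where the problem is decidable.
They also include $\Z^2*\Z$, for which we leave it open.

\end{document}
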